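\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The automorphism groups of the cyclotomic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem*{xthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We use the Stickelberger relation to bound the number of points on the twists of a cyclotomic function field. From this bound we obtain the geometric automorphism group for every finite field and every modulus. In genus at least $2$, exactly two of these curves have automorphisms that do not come from the projective line.
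\end{abstract}

\section*{\large Introduction}

Let $q$ be a prime power and let $k$ be an algebraic closure of $\FF_q$. The cyclotomic function field of modulus $M\in\FF_q[T]$ is generated over $\FF_q(T)$ by the $M$-torsion of the Carlitz module. Its Galois group is $(\FF_q[T]/M)^*$. Its full automorphism group has been computed for special moduli. Ma, Xing and Yeo~\cite{MXY} found the automorphisms defined over $\FF_q$ in some cases, including that of an irreducible quadratic $M$. For such $M$ and odd $q$, Arakelian and Quoos~\cite{AQ} found all automorphisms over~$k$. See also~\cite{CH} for quadratic moduli. Here we solve the problem for all $q$ and all $M$.

It is natural to allow any non-zero effective divisor $\mm$ on the projective line over $\FF_q$. The maximal abelian extension of $\FF_q(T)$ of conductor at most $\mm$ is the function field of a curve $X_\mm$ over $k$. This curve is a Galois cover of $\PP^1$, with group $G_\mm$ say. By~\cite{HAY}, the cyclotomic function field corresponds to $\mm=(M)_0+\infty$ and its maximal real subfield to $\mm=(M)_0$. When $q=2$, a rational place of multiplicity one can be removed from $\mm$ without changing the curve, and {\it we always assume that this has been done}.

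Let $W_\mm$ be the stabilizer of $\mm$ in $\PGL_2(\FF_q)$. Its elements lift to $X_\mm$, and we call their lifts the {\it standard} automorphisms. Curves of genus $0$ or $1$ have infinitely many automorphisms. For the others the answer is as follows.

\begin{xthm}
Suppose that $X_\mm$ has genus at least $2$. Then every automorphism of $X_\mm$ over $k$ is standard, so that there is an exact sequence
$$1\longrightarrow G_\mm\longrightarrow\Aut(X_\mm)\longrightarrow W_\mm\longrightarrow1,$$
with exactly two exceptions:
\begin{itemize}
\item[\rm(a)] $q=2$ and $\mm$ is a place of degree $3$. The curve is the Klein quartic. It has $168$ automorphisms, of which $21$ are standard.
\item[\rm(b)] $q=3$ and $\mm$ is the sum of a rational place and a place of degree $2$. The curve is $y^2=x^5-x$. It has $48$ automorphisms, of which $16$ are standard.
\end{itemize}
\end{xthm}

Exception (b) is among the curves treated in~\cite{AQ}. The theorem is proved in section~\ref{aut}, by means of a criterion given in section~\ref{quo}. The main point is established in section~\ref{tra}: a twist of $X_\mm$ with very many rational points must come from class field theory. These particular twists are described in section~\ref{fro}. No machine computation is used.

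\section{\large Frobenius}\label{fro}

This section attaches a Frobenius morphism of $X=X_\mm$ to each ray class and determines its fixed points. We refer to~\cite{SER}, Chapter~VI, for the class field theory.

Write $K=\FF_q(T)$, $L=k(X)$ and $n=\deg\mm$, and let $g$ be the genus of $X$. A {\it place} is always a place of $K$, and a {\it fibre} is a fibre of the covering $X\to\PP^1$. The ray class group $\Cl_\mm$ consists of the divisors prime to $\mm$, modulo the divisors of functions congruent to $1$ modulo~$\mm$. The Artin map $c\mapsto\sigma_c$ identifies $\Gal(L/K)$ with the profinite completion of $\Cl_\mm$. It identifies $G=G_\mm$ with the subgroup of classes of degree~$0$, whose order is
$$h=\frac{q^n}{q-1}\prod_{w\mid\mm}\bigl(1-q^{-\deg w}\bigr).$$
For $n\ge3$ this formula and our convention show that $\mm$ is the exact conductor of the covering. Hence an automorphism of $X$ is standard as soon as it lies over an element of $\PGL_2(\FF_q)$. Conversely, an element of $W_\mm$ extends to $L$. The extension can be made $k$-linear, because $\Gal(L/K)$ surjects onto $\Gal(k/\FF_q)$.

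For a class $c$ of degree $d\ge0$, the map $f\mapsto(\sigma_c^{-1}f)^{q^d}$ is a $k$-linear endomorphism of $L$. It defines a purely inseparable morphism
$$\phi_c\colon X\longrightarrow X$$
of degree $q^d$, which lies over $T\mapsto T^{q^d}$. We have $\phi_c\phi_{c'}=\phi_{c+c'}$, and the $\phi_c$ with $d=0$ make up the group $G$. Every purely inseparable morphism $X\to X$ of degree $q^d$ is of the form $\delta\phi_c$ for a unique $\delta\in\Aut(X)$.

For a place $w$, let $\mm^w$ denote the part of $\mm$ that is prime to $w$. For a class $c$ of degree $d>0$, let $S(c)$ be the set of places $w$ such that
$$\deg w\mid d\qquad\hbox{and}\qquad c=(d/\deg w)\,w\quad\hbox{in }\Cl_{\mm^w}.$$

\begin{prop}\label{fixed}
The fixed points of $\phi_c$ are the points lying over the places in $S(c)$. If $v\nmid\mm$ is a place of degree $d<n$, then $v\in S(v)$, and every other $w\in S(v)$ divides $\mm$ and satisfies $\deg\mm^w\le d$.
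\end{prop}

\noindent{\bf Proof.}\, The local ring at $\phi_c(x)$ is the image under $\sigma_c$ of the local ring at $x$. So a point over $w$ is fixed if and only if $\sigma_c$ lies in the decomposition group of $w$. This means that $c$ is a multiple of $w$ in $\Cl_{\mm^w}$.

If $w\in S(v)$ and $w\ne v$, then $v-(d/\deg w)w$ is the divisor of a function $f$ of degree $d$ for which $f-1$ vanishes on $\mm^w$. Hence $\deg\mm^w\le d<n$, and the second assertion follows.

\begin{rem}\label{fibres}{\rm
An automorphism $\gamma$ that carries two fibres onto two fibres descends to $\PP^1$. Indeed, the points of a fibre all have the same multiplicity, so $\gamma$ also respects these fibres as divisors. It therefore takes a generator of $k(T)$ to a generator of $k(T)$.}
\end{rem}

\section{\large Traces}\label{tra}

Our aim here is to recognize some of the morphisms $\phi_c$ by their number of fixed points alone.

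Let $V=H^1(X,\overline{\QQ}_\ell)$ for a prime $\ell\nmid q$. Let $\mathcal D$ be the set of effective divisors of degree at most $n-2$ that are prime to $\mm$. The next statement is a form of the Stickelberger theorem for function fields; see~\cite{TAT}, Chapter~V. Its interpretation as a relation between graphs on $X\times X$ goes back to Coleman~\cite{COL} and Anderson~\cite{AND}. We include a proof in our normalization.

\begin{prop}\label{stick}
The endomorphism $\sum_{D\in\mathcal D}(\phi_D^*)^{-1}$ of $V$ is zero.
\end{prop}

\noindent{\bf Proof.}\, Let $\chi$ be a character of finite order of $\Cl_\mm$, and let $V_\chi$ be the subspace on which $G$ acts through $\chi$. Since $X/G$ has genus $0$, we may assume that $\chi$ is non-trivial on $G$. On $V_\chi$ we have $\phi_c^*=\chi(c)\Phi^{\deg c}$ for a fixed invertible operator $\Phi$. For $d>0$, the Lefschetz formula and Proposition~\ref{fixed} give
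$$\tr(\Phi^d)=-\frac1h\sum_{\deg c=d}\chi(c)^{-1}\,\#\Fix(\phi_c)=-\sum_w\deg w\cdot\chi(w)^{-d/\deg w}.$$
Here $w$ runs over the places of degree dividing $d$ at which $\chi$ is unramified. Thus $\det(1-t\Phi)$ is the $L$-function of $\chi^{-1}$. It divides the series $\sum_D\chi(D)^{-1}t^{\deg D}$, taken over all effective $D$ prime to $\mm$. By Riemann--Roch, every class of degree $j\ge n-1$ contains exactly $q^{j+1-n}$ such divisors. So the series is a polynomial, and it suffices to sum over $\mathcal D$. We conclude by substituting $t=\Phi^{-1}$ and applying the Cayley--Hamilton theorem.

\medskip

In particular, $g=0$ when $n\le2$. From now on we assume $g\ge2$, so that $n\ge3$. Put
$$B_d=\sum_{D\in\mathcal D}\bigl(1+q^{d-\deg D}\bigr).$$

\begin{prop}\label{bound}
Let $\tau\colon X\to X$ be purely inseparable of degree $q^d>1$. If $\tau$ has more than $B_d$ fixed points, then $\tau=\phi_D$ for some $D\in\mathcal D$.
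\end{prop}

\noindent{\bf Proof.}\, Suppose that $\tau$ is none of the $\phi_D$. For $D\in\mathcal D$ of degree $j$, the graphs of $\tau$ and $\phi_D$ are then distinct irreducible curves on $X\times X$. Their intersection number
$$q^d+q^j-q^j\,\tr\bigl(\tau^*(\phi_D^*)^{-1}\bigr)$$
is therefore non-negative. For $D=0$ it equals $\#\Fix(\tau)$. Divide by $q^j$ and sum over $\mathcal D$. The traces cancel by Proposition~\ref{stick}, and we are left with $\#\Fix(\tau)\le B_d$, as required.

\medskip

We call a place $v\nmid\mm$ of degree $d\le n-2$ {\it good} if $B_d<dh$. Since $\phi_v$ has at least $dh$ fixed points, we obtain the following.

\begin{cor}\label{conj}
If $v$ is good and $\gamma\in\Aut(X)$, then $\gamma\phi_v\gamma^{-1}=\phi_D$ for some $D\in\mathcal D$.
\end{cor}

To find good places we estimate $B_d$. The effective divisors prime to $\mm$ are counted by the series $A(t)/(1-qt)$, where $A(t)=(1-t)^{-1}\prod_{w\mid\mm}(1-t^{\deg w})$. There are $hq^{j+1-n}$ of them in degree $j\ge n-1$, so
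$$\sum_{D\in\mathcal D}t^{\deg D}=\frac{A(t)-ht^{n-1}}{1-qt}.$$
We evaluate this at $t=1$, where $A(1)\ge0$, and take its limit at $t=1/q$. This gives
$$\frac{B_d}h\le\frac1{q-1}+q^{d+1-n}\Bigl(n-1-\frac1{q-1}+s\Bigr),\qquad s=\sum_{w\mid\mm}\frac{\deg w}{q^{\deg w}-1}.$$
We have $s\le n/(q-1)$, with equality only when $\mm$ is a sum of distinct rational places. Hence the places $v\nmid\mm$ of degree $d\le n-2$ are good if
\begin{equation}\label{G1}
1+(n-1)\,q^{d+2-n}<d\,(q-1).
\end{equation}
Equality in \eqref{G1} also suffices, unless $\mm$ is such a sum. For $q=2$ we use the sharper sufficient condition
\begin{equation}\label{G2}
n-2+s<(d-1)\,2^{n-d-1}.
\end{equation}
Its right side is non-increasing for $d\ge2$, and our convention on $\mm$ gives $s\le n/2$.

\section{\large Quotients}\label{quo}

We now turn Corollary~\ref{conj} into a question about a rational function over $\FF_q$.

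Let $\Sigma$ be a set of places that are prime to $\mm$ and have degree less than $n$. Let $H$ be the group of automorphisms of $X$ commuting with $\phi_v$ for all $v\in\Sigma$. It is finite and contains $G$. As a group of automorphisms of $L$ over $k$, it is the centralizer of the $\sigma_v$. So it is normalized by the abelian group $\Gal(L/K)$. It follows that the separable morphism
$$\psi\colon\ \PP^1=X/G\longrightarrow X/H\cong\PP^1$$
is defined over $\FF_q$. Let $e=[H:G]$ be its degree. We call a place $v$ {\it isolated} if it is the only place over $\psi(v)$.

For $v\in\Sigma$ the set $\Fix(\phi_v)$ is stable under $H$. Hence every place over $\psi(v)$ lies in $S(v)$. By Proposition~\ref{fixed}, the places in $\Sigma$ have distinct images. Moreover, if $v\in\Sigma$ is not isolated, then $\psi(v)=\psi(w)$ for some $w\in S(v)$ dividing~$\mm$. We then say that $w$ {\it spoils} $v$. Each $w$ spoils at most one place of $\Sigma$.

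\begin{prop}\label{criterion}
If all places in $\Sigma$ are good and $e=1$, then every automorphism of $X$ is standard.
\end{prop}

\noindent{\bf Proof.}\, Let $\gamma\in\Aut(X)$ and let $c$ be a class of non-negative degree. Write $\gamma^{-1}\phi_c\gamma=\delta\phi_c$. By Corollary~\ref{conj}, this morphism commutes with $\phi_v$ for all $v\in\Sigma$. So $\delta$ lies in $H=G$. Taking $\deg c=0$, we see that $\gamma$ normalizes $G$ and descends to $\PP^1$. Taking $\deg c=1$, we see that the induced automorphism commutes with $T\mapsto T^q$. It is therefore defined over $\FF_q$, as claimed.

\begin{prop}\label{isolated}
Suppose that $e>1$.
\begin{itemize}
\item[\rm(a)] At most $q$ places of odd prime degree are isolated.
\item[\rm(b)] Let $q=2$ and suppose that three places with degrees in $\{2,3,4,5\}$ are isolated. Then one of them is the quadratic place, the other two have odd degree $e$, and $\psi$ is a cyclic covering over $k$ that is ramified only at the quadratic place.
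\end{itemize}
\end{prop}

\noindent{\bf Proof.}\, The different of $\psi$ has degree $2e-2$. Let $v$ be isolated of degree $d$, and let $d'=\deg\psi(v)$. The ramification index at $v$ is $ed'/d$. So $v$ contributes at least $ed'-d$ to the different, and at least $ed'$ if the ramification is wild. In particular, $d'=d$ is impossible for $d\ge3$. Also, since $\psi(\infty)$ is rational, at most $q$ isolated places of degree greater than $1$ have a rational image. This gives~(a).

In (b), one of the three places, say $v$, must therefore map to the unique quadratic place. The other two have rational images, so their degrees divide~$e$. Suppose that $\deg v=4$. Then $v$ contributes at least $2e-4$ and cannot be wild, so $e\equiv2\pmod4$. One of the other two places thus has odd degree $d$. It contributes at least $e-d\ge3$, which is too much. Hence $\deg v=2$, and $\psi$ is totally ramified at two points. In suitable coordinates over $k$ it is $x\mapsto x^e$ with $e$ odd, and (b) follows.

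\section{\large Automorphisms}\label{aut}

The proof of the theorem is divided according to the values of $q$ and $n$. The letters $P$, $Q$ and $R$ denote distinct rational places.

\medskip\noindent{\bf Large degree.}\, Suppose that $q\ge3$ and $n\ge5$, or that $q=2$ and $n\ge10$. For $q\ge3$ we choose an odd prime $d$ with $n/2\le d\le n-2$. For $q=2$ we choose a prime $d\ge7$ with $n/2\le d\le n-3$. For $n\le10$ one of $3$, $5$ and $7$ will do. For $n\ge11$ we use Bertrand's postulate, which gives a prime strictly between $m$ and $2m-2$ for $m=\lceil n/2\rceil-1$.

For $q\ge3$, the left side of \eqref{G1} is less than $n\le2d$, unless $d=n-2$, when it is $n<2d$. For $q=2$, condition \eqref{G2} follows from $3d-2<4(d-1)$. So the set $\Sigma$ of all places of degree $d$ prime to $\mm$ consists of good places.

Suppose that $\mm$ contains $r$ places of degree $d$ and $r'$ rational places of multiplicity at least $2$. By Proposition~\ref{fixed}, no other places can spoil a member of~$\Sigma$. From $rd+2r'\le2d$ we get $2r+r'\le d+1$. The number of isolated places of degree $d$ is therefore at least
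$$\frac{q^d-q}d-(d+1)\ge q+1.$$
Proposition~\ref{isolated} gives $e=1$, and Proposition~\ref{criterion} applies.

\medskip\noindent{\bf Degree $3$ or $4$, with $q\ge3$.}\, We begin with $q=n=3$. The divisors $P+Q+R$ and $2P+Q$ give genus $0$ and $1$. If $\mm$ is the sum of $P$ and a quadratic place $v$, then $X_v$ is a cyclic cover of degree $4$ of the line, branched at two points. The curve $X$ is the double cover of $X_v$ branched at the points over $v$ and $P$. So it is the curve $y^2=x^5-x$, which has $48$ automorphisms by~\cite{IGU}, Section~8. Since $h=8$ and $\#W_\mm=2$, this is exception~(b).

For $\mm=3\infty$ the curve is given by $y^3-y=T$ and $u^3-u=T^2$. With $z=u-y^2$ it becomes the smooth plane quartic
$$z^3-z=y^4-y^2.$$
Since $d^2z/dy^2=-1$, its only flex is the point at infinity. Every automorphism is thus of the form $(y,z)\mapsto(ay+b,\,cz+a'y+b')$. Substitution gives
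$$c=a^2=1,\qquad a'=-a(b^3+b),\qquad b^9+b^3+b=0,$$
and a cubic equation for $b'$. So there are at most $54=h\cdot\#W_\mm$ automorphisms, and all are standard.

In all the remaining cases the rational places prime to $\mm$ are good. For $q=3$ and $\mm$ a cubic place, we have $B_1=12<13=h$. Otherwise we use \eqref{G1}. Equality occurs there only for $(q,n)=(4,3)$ and $(3,4)$, and then a sum of distinct rational places gives genus~$1$.

Suppose that two rational places $a$ and $b$ are prime to $\mm$. The set $S(a)$ consists of $a$ and the rational places $w$ with $\deg\mm^w\le1$. Hence $\Fix(\phi_a)\smallsetminus\Fix(\phi_b)$ is the fibre over $a$. By Corollary~\ref{conj}, an automorphism conjugates $(\phi_a,\phi_b)$ to another such pair. It descends to $\PP^1$ by Remark~\ref{fibres}, and there it commutes with $T\mapsto T^q$. So it is standard.

There remain the case $q=3$, $\mm=2P+Q+R$, and the case where $q=4$ and $\mm$ is a sum of four distinct rational places. Let $\Sigma$ consist of the rational place $a\nmid\mm$ and all quadratic places. These are good by \eqref{G1}. By Proposition~\ref{fixed}, the place $a$ is isolated. So are at least two quadratic places when $q=3$, and all six when $q=4$. Suppose that $e>1$. Since $\psi$ cannot be totally ramified at three points, these quadratic places have rational images. Then $e$ is even and $(e-1)+2(e-2)\le2e-2$, so $e=2$. Putting $a$ and $\psi(a)$ at infinity makes $\psi$ a quadratic polynomial. It takes at least $q/2$ values on $\FF_q$, so at most $q/2$ quadratic places have rational images. This contradiction gives $e=1$ and settles the theorem for $q\ge3$.

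\medskip

From here on $q=2$. We write $v_j$ for a place of degree $j$ and also for the binary form defining it. There are $1$, $2$, $3$ and $6$ places of degree $2$, $3$, $4$ and $5$. The conductor-discriminant formula gives
\begin{equation}\label{genus}
2g-2=h\,(n-2-s),
\end{equation}
and this holds even if $\mm$ contains simple rational places. The divisors $3P$ and $2P+2Q$ give genus~$1$. The curve $X_{v_3}$ is a cyclic cover of degree $7$ branched at three points. Frobenius permutes these points and doubles the local exponents, which are therefore $1$, $2$ and $4$. So it is the Klein quartic, whose automorphism group in characteristic $2$ is the simple group of order $168$; see~\cite{ELK}. This is exception~(a).

\medskip\noindent{\bf Degree at most $9$, with enough good places.}\, Suppose that $7\le n\le9$ and $\mm\ne3P+2Q+2R$. For $n=7$ this implies $s<3$. So \eqref{G2} holds for $d=3,4,5$, and we let $\Sigma$ consist of the places of these degrees that are prime to $\mm$. At most four places divide $\mm$, so at least $11-4-4=3$ members of $\Sigma$ are isolated. Proposition~\ref{isolated}(b) gives $e=1$.

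Next suppose that $\mm$ is $5P$ or $v_5$, or that $n=6$ and $\mm$ contains at most one rational place. Let $\Sigma$ consist of the places prime to $\mm$ of degree $2\le d\le n-2$. They are good. For $n=6$ this follows from \eqref{G2}, because $s<2$. For $5P$ and $v_5$ the triple $(h,B_2,B_3)$ is $(16,31,47)$ and $(31,101/2,75)$ respectively. We claim that at least three members of $\Sigma$ are isolated.
\begin{itemize}
\item For $5P$ we have $S(v)\smallsetminus S(v')=\{v\}$ for distinct $v,v'\in\Sigma$, so all three are isolated.
\item For $v_5$, $v_6$ and $v_3+v_3'$ no place is spoiled, for reasons of degree.
\item For $v_2+v_4$ the set $\Sigma$ has four members. None is spoiled by $v_2$, since distinct monic quartic polynomials are not congruent modulo $v_4$.
\item In the other cases $\#\Sigma\ge5$, and at most two places divide $\mm$.
\end{itemize}
If $e>1$, then Proposition~\ref{isolated}(b) shows that the isolated members of $\Sigma$ are exactly $v_2$, $v_3$ and $v_3'$. Hence $\mm$ is one of $5P$, $v_5$, $6P$ and $2P+v_4$. It also shows that $H/G$ is a group of order $3$ acting freely on the geometric points of the support of $\mm$. But there are $1$ or $5$ such points. So $e=1$, and Proposition~\ref{criterion} applies in all these cases.

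\medskip\noindent{\bf The remaining divisors with a rational place.}\, These are listed in the table.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\quad$\mm$ & $h$ & $g$\\
\hline
$2P+v_2$ & $6$ & $2$\\
$4P$,\quad $3P+2Q$,\quad $2P+2Q+2R$ & $8$ & $5$\\
$3P+v_2$,\quad $2P+2Q+v_2$ & $12$ & $9$\\
$2P+v_3$ & $14$ & $12$\\
$4P+2Q$,\quad $3P+3Q$,\quad $3P+2Q+2R$ & $16$ & $17$\\
\hline
\end{tabular}
\end{center}
For $\gamma\ne1$, let $i(\gamma)=2-\tr(\gamma^*)$ be the number of fixed points counted with multiplicity. Call an involution {\it large} if $i(\gamma)=h$. For a rational place $P\mid\mm$, the involution $z_P$ of the double cover $X\to X_{\mm-P}$ is large, by \eqref{genus}. It is the only non-trivial element of the last ramification group at $P$. The inertia groups at the non-rational places have odd order. So the $z_P$ are the only large involutions in~$G$.

Two distinct large involutions generate a dihedral group of order $2r$ whose $r$ reflections are large. The Hurwitz formula gives $r(h-4)\le2g-2$, so $r=2$. Thus {\it all large involutions commute}. If $z$ and $z'$ are two of them, then $z'$ induces an involution of $X/z$ with $(i(z')+i(zz'))/2\ge h/2$ fixed points, counted with multiplicity.

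It suffices to show that all large involutions lie in $G$ and that the centralizer of one of them consists of standard automorphisms. Indeed, the number of distinct fixed points of $z_P$ determines the multiplicity of $P$ in $\mm$. For the divisors in the table, $W_\mm$ is transitive on the rational places of any given multiplicity.

For $2P+v_2$, the involution $z_P$ is hyperelliptic and has three fixed points. So $\#\Aut(X)\le12=h\cdot\#W_\mm$, and we are done directly.

For $2P+2Q+2R$, a large involution preserves the fibres over $P$, $Q$ and $R$. It lies in $G$ by Remark~\ref{fibres}. Every automorphism then permutes these three fibres and is standard.

For $3P+2Q$, the quotient $X/z_Q$ is the curve $E=X_{3P}$ of genus $1$. Take the point over $P$ as origin. Together with the four branch points it forms the group $\Fix(\phi_Q)$ of order $5$. In particular, $E$ is supersingular. Let $x\mapsto\alpha x+t$ be an automorphism of $E$ permuting the branch points. Summing over them gives $4t=0$, so $t=0$. If $\alpha$ fixes one of them then $\alpha=1$, because $\deg(1-\alpha)\le4$. So the centralizer of $z_Q$ has order at most $8$ and equals $G$. It follows that $\Aut(X)=G$.

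For $4P$ we have $X/z_P=E$, and $z_P$ has a single fixed point. Its centralizer acts on $E$ through $\Aut(E,0)$. This group has order $24$, and its only involution comes from $G$. So $z_P$ is the only large involution, and it is central. It acts on a uniformizer by $t\mapsto t+ct^8+\cdots$ with $c\ne0$. Since $3\nmid7$, it commutes with no automorphism of order $3$. Hence $\#\Aut(X)\le16=h\cdot\#W_\mm$.

For $2P+v_3$, the quotient $X/z_P$ is the Klein quartic. It is not hyperelliptic, so none of its involutions has $i\ge7$. Thus $z_P$ is the only large involution. The group $\Aut(X)/\langle z_P\rangle$ is transitive on the seven branch points. It is not the full group of order $168$, since a point stabilizer would then be $S_4$, whereas an inertia group in characteristic $2$ has a normal Sylow $2$-subgroup. It is therefore contained in the normalizer of the subgroup $G_{v_3}$ of order $7$. This normalizer is the group of standard automorphisms of $X_{v_3}$.

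In the five other cases, the quotient of $X$ by a suitable large involution $z\in G$ is $X_{2P+v_2}$ or $X_{3P+2Q}$. All automorphisms of the quotient are standard, so the same is true for the centralizer of $z$. Any other large involution induces the hyperelliptic involution in the first case, and an element of $G_{3P+2Q}$ in the second. So it lies in $G$.

\medskip\noindent{\bf The divisor $v_4$.}\, Here $h=15$ and $B_2=28$, so $v_2$ is good. The other morphisms $\phi_D$ with $\deg D=2$ have at most $15$ fixed points. So every automorphism commutes with $\phi_{v_2}$. The effective divisors in the class $2v_2$ are given by the forms $v_2^2$ and $v_2^2+v_4$, and the second vanishes at all three rational points. Hence $S(2v_2)=\{v_2,v_4\}$, while $S(v_2)=\{v_2\}$. It follows that every automorphism permutes the four points over $v_4$. By Remark~\ref{fibres}, it descends to an element of $\PGL_2(\FF_4)$ preserving $v_2$. There are six such elements, and they form $\PGL_2(\FF_2)$.

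\medskip\noindent{\bf The divisor $2v_2$.}\, Here $h=12$, $g=9$ and $\#W_\mm=6$. Let $\omega$ generate $\FF_4^*$ and put $t=(T+\omega)/(T+\omega^2)$. The curve is given by
$$x^3=t,\qquad y_a^2+y_a=at+a^2t^{-1}\quad(a\in\FF_4^*).$$
The differential $\eta=dx/x$ vanishes to order $8$ at each of the two points over $v_2$, and $y_a$ has poles of order $6$ there. So $\eta$, $y_1\eta$ and $y_\omega\eta$ are regular. They are fixed by the Cartier operator, because $x^{\pm3}\eta$ is exact. The Deuring--Shafarevich formula~\cite{SUB}, applied over the $x$-line, shows that $X$ has $2$-rank $1-4+2\cdot3=3$. These three differentials therefore span a space that is stable under $\Aut(X)$. Its common zeros are the two points over $v_2$. So every automorphism sends $t$ to $ct^{\pm1}$ for some $c\in k^*$. It permutes the three quadratic subextensions of $L/k(t)$, and this forces $c\in\FF_4^*$. Hence $\#\Aut(X)\le6h$.

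\medskip\noindent{\bf The divisor $v_2+v_3$.}\, Here $h=g=21$ and $\#W_\mm=3$. We may take $v_3=T^3+T+1$ and $v_3'=T^3+T^2+1$.

Let $G_7\subset G$ be the subgroup of order $7$. Then $X/G_7=X_{v_2}$ is a line. The nine branch points fall into three triples according to their local exponents. A non-trivial involution of the line cannot preserve each triple, since it would have three fixed points. So the centralizer of $G_7$ is $G$.

The morphism $\phi=\phi_{v_3'}$ has $63$ fixed points and trace $-54$. Let $\tau_1,\dots,\tau_r$ be its conjugates under $\Aut(X)$. The number $\tr(\tau_{i*}\tau_j^*)$ is $8\cdot42$ for $i=j$, and at most $16$ otherwise. By Weil's positivity of the trace form on correspondences~\cite{WEI}, we may apply the Cauchy--Schwarz inequality to $\sum\tau_i$ and the identity. This gives
$$(54r)^2\le42\,r\,\bigl(336+16(r-1)\bigr),$$
so $r<7$. Hence $G_7$ commutes with each $\tau_i$, and $\tau_i\in G\phi$. By Proposition~\ref{fixed}, the elements of $G\phi$ other than $\phi$ have at most $21+9$ fixed points. So $r=1$, which means that $H=\Aut(X)$ for $\Sigma=\{v_3'\}$. The place $v_3'$ is isolated.

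The effective divisors in the class $2v_3'$ are given by the forms $v_3'^2+lv_2v_3$ with $l$ linear. For $l\ne0$ such a form vanishes at two rational points. Moreover, $v_3'^2\equiv v_2^3\pmod{v_3}$ and $v_3'^2\not\equiv v_3^2\pmod{v_2}$. So $S(2v_3')=\{v_3',v_2\}$, and $v_2$ is isolated as well. These two places contribute at least $2e-5$ to the different of $\psi$, which leaves at most $3$. Since $X\to X/H$ is Galois, any place over $\psi(v_3)$ other than $v_3$ would have ramification index divisible by $7$. Therefore $v_3$ is also isolated. Proposition~\ref{isolated}(b) now gives $e\le3$, so that $\#\Aut(X)\le h\cdot\#W_\mm$.

\medskip

This was the last case, and the proof of the theorem is complete.

\begin{thebibliography}{99}

\bibitem{AND} G.~W. Anderson, A two-dimensional analogue of Stickelberger's theorem, in {\it The arithmetic of function fields}, de Gruyter, 1992.

\bibitem{AQ} N.~Arakelian and L.~Quoos, Cyclotomic function fields over finite fields with irreducible quadratic modulus, arXiv:2309.05424.

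\bibitem{CH} H.~Chen and C.~Hu, A note on cyclotomic function fields with quadratic modulus, arXiv:2603.23930.

\bibitem{COL} R.~F. Coleman, On the Frobenius endomorphisms of Fermat and Artin--Schreier curves, {\it Proc. Amer. Math. Soc.} {\bf 102} (1988), 463--466.

\bibitem{ELK} N.~D. Elkies, The Klein quartic in number theory, in {\it The eightfold way}, MSRI Publ. {\bf 35}, Cambridge University Press, 1999, 51--101.

\bibitem{HAY} D.~R. Hayes, Explicit class field theory for rational function fields, {\it Trans. Amer. Math. Soc.} {\bf 189} (1974), 77--91.

\bibitem{IGU} J.~Igusa, Arithmetic variety of moduli for genus two, {\it Ann. of Math.} {\bf 72} (1960), 612--649.

\bibitem{MXY} L.~Ma, C.~Xing and S.~L. Yeo, On automorphism groups of cyclotomic function fields over finite fields, {\it J. Number Theory} {\bf 169} (2016), 406--419.

\bibitem{SER} J.-P. Serre, {\it Algebraic groups and class fields}, Graduate Texts in Mathematics {\bf 117}, Springer, 1988.

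\bibitem{SUB} D.~Subrao, The $p$-rank of Artin--Schreier curves, {\it Manuscripta Math.} {\bf 16} (1975), 169--193.

\bibitem{TAT} J.~Tate, {\it Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progress in Mathematics {\bf 47}, Birkh\"auser, 1984.

\bibitem{WEI} A.~Weil, {\it Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}, Hermann, 1948.

\end{thebibliography}

\end{document}
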